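\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\LF}{L(\mathbb F_\infty)}
\newcommand{\kk}{\mathbf k}

\begin{document}

\title[Failure of product rigidity without property Gamma]{Failure of product rigidity for group factors without property Gamma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable icc group $\Lambda$ such that no finite index subgroup of $\Lambda$ is a non-trivial direct product, while $L(\Lambda)$ is not prime and does not have property Gamma. One of its tensor factors is a free group factor. We deduce that, even in the absence of property Gamma, a group factor need not remember whether the group is a direct product. Using Drimbe's method for passing from tensor factors to subgroups, we also characterize the tensor decompositions of such factors that do come from the group.
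\end{abstract}

\maketitle

\section{Introduction}

If an icc group $\Gamma$ is a non-trivial direct product, then its von Neumann algebra $L(\Gamma)$ is a tensor product of two II$_1$ factors, that is, it is not {\it prime}. A basic problem on group factors is to decide when the converse holds. It fails for amenable groups by Connes' theorem \cite{Co76}. It also fails for other groups with McDuff factors, such as Thompson's group $F$ \cite{Jo98}. In these examples the tensor decomposition is built from central sequences, so the factor has property Gamma.

For group factors without property Gamma, all the results known to us support the converse. Primeness holds for free groups \cite{Ge98}, icc hyperbolic groups \cite{Oz03}, icc groups with positive first $\ell^2$-Betti number \cite{Pe06}, Thompson's groups $T$ and $V$ \cite{dSDK23} and many relatively hyperbolic groups \cite{CTY26}. Every tensor decomposition of $L(\Gamma)$ comes from $\Gamma$ when $\Gamma$ is measure equivalent to a product of non-elementary hyperbolic groups \cite{DHI16}, and for a large family of groups assembled from amalgams \cite{CdSS17}.

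A related phenomenon, {\it product rigidity}, was found by Chifan, de Santiago and Sinclair \cite{CdSS15}: a group with the same factor as a product of icc hyperbolic groups is itself a product. See \cite{CD-AD20,CD26} for other classes. The work closest to ours is Drimbe's \cite{Dr20}. He shows that a decomposition $L(\Lambda)=M_1\bar\otimes\dots\bar\otimes M_n$ comes from $\Lambda$ whenever each $M_i$ has a suitable s-malleable deformation, for instance when each $M_i$ is a free group factor. The central step of his proof converts a tensor factor into a subgroup. Apart from an intertwining condition, this step uses only the absence of property Gamma.

These results lead to a general question. We say that a group {\it virtually splits} if one of its finite index subgroups is generated by two commuting non-trivial subgroups.

{\bf Question.} Let $\Lambda$ be a countable icc group such that $L(\Lambda)$ does not have property Gamma. If $L(\Lambda)$ is not prime, must $\Lambda$ virtually split?

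Our main result gives a negative answer.

\begin{main}\label{A}
There exist a II$_1$ factor $Q$ and countable icc groups $\Lambda_m$, $m\ge1$, such that for every $m$ the following hold:
\begin{enumerate}
\item $\Lambda_m$ does not virtually split.
\item $L(\Lambda_m)\cong \LF^{\bar\otimes m}\,\bar\otimes\, Q$.
\item $L(\Lambda_m)$ does not have property Gamma.
\end{enumerate}
\end{main}

Thus, Drimbe's theorem becomes false if just one of the tensor factors is assumed only to lack property Gamma, even when all the others are free group factors. Since $Q$ does not depend on $m$, product rigidity also fails in its original formulation, in which both tensor factors are group factors.

\begin{mcor}\label{B}
We have $L(\mathbb F_\infty\times\Lambda_1)\cong L(\Lambda_2)$. Hence, among icc groups whose factors do not have property Gamma, neither being a non-trivial direct product nor virtually splitting is an invariant of the group von Neumann algebra.
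\end{mcor}

By the isomorphism of the free group factors announced in \cite{OA26}, one can replace $\mathbb F_\infty$ by $\mathbb F_2$ in both statements. We do not use that result.

Next, we identify the tensor decompositions that do come from the group. We denote by $\Delta:L(\Gamma)\to L(\Gamma)\bar\otimes L(\Gamma)$ the comultiplication, given by $\Delta(u_g)=u_g\otimes u_g$.

\begin{main}\label{C}
Let $\Gamma$ be a countable icc group and assume that $M=L(\Gamma)=P_1\bar\otimes P_2$, where $P_1,P_2$ are II$_1$ factors without property Gamma. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Delta(P_i)\prec_{M\bar\otimes M}M\bar\otimes P_i$ for $i=1$ and for $i=2$.
\item[(b)] There are a decomposition $\Gamma=\Gamma_1\times\Gamma_2$, an identification $M=P_1^t\bar\otimes P_2^{1/t}$ with $t>0$, and a unitary $u\in M$ such that $P_1^t=uL(\Gamma_1)u^*$ and $P_2^{1/t}=uL(\Gamma_2)u^*$.
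\end{enumerate}
Moreover, it is not enough to assume {\rm (a)} for one value of $i$.
\end{main}

No deformation is assumed in Theorem \ref{C}. The equivalence follows from two theorems in \cite{Dr20} and a short argument with $\Delta$. The last assertion uses Theorem \ref{A}.

The groups $\Lambda_m$ are inner amenable and are not finitely generated. We do not answer the Question under the additional assumption that $\Lambda$ is finitely generated or is not inner amenable.

{\bf Outline of the proof of Theorem \ref{A}.} We take $m=1$ and use the argument of \cite{Dr20} as a guide. That argument associates a subgroup $\Sigma$ to one tensor factor $Q$. It then looks for the other tensor factor in the algebra of the union of the centralizers of the finite index subgroups of $\Sigma$. We build a group in which $\Sigma$ exists, but these centralizers never stabilize.

The group $\Sigma$ has the form $(\bigoplus_p Z_p)\rtimes K$. Here $K$ is free and acts on each finite group $Z_p$ by inner automorphisms. Each $Z_p$ has an irreducible representation of Plancherel measure $1-p^{-2}$. The corresponding matrix algebras generate a hyperfinite factor $R=L(\bigoplus_p Z_p)r$, where $r$ is a non-zero central projection, and we take $Q=R\rtimes K=L(\Sigma)r$. We then adjoin free generators, each commuting with all but finitely many of the $Z_p$. This destroys the product structure of the group. However, a matrix algebra is a tensor factor of any algebra that contains it unitally. As a result, $R$ remains a tensor factor, and $K$ fixes its complement.

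The main difficulty is to exclude property Gamma, for which we need the $Z_p$ to be expanders. The classical finite groups with a very large irreducible representation are the affine groups of finite fields, and their large abelian quotients rule them out. We use instead extensions of ${\rm SL}_2(\mathbb Z/p\mathbb Z)$, defined by an explicit $1$-cocycle.

The combination of summable defects with generators that commute with a tail of a direct sum is borrowed from Vaes' inner amenable group whose factor does not have property Gamma \cite{Va09}.

{\bf Organization of the paper.} Section 2 states the results that we quote. Section 3 constructs the groups $Z_p$ and proves their spectral gap. Section 4 produces the tensor decomposition. Section 5 contains the proofs of the main results.

\section{Preliminaries}

\subsection{Terminology}
Von Neumann algebras have separable predual and are equipped with a faithful normal tracial state $\tau$. Corners carry the normalized trace. We write $M^t$ for the amplification of a II$_1$ factor $M$ by $t>0$. Such a factor {\it does not have property Gamma} if $\|x_n-\tau(x_n)\|_2\to0$ for every bounded sequence $(x_n)_n$ that asymptotically commutes in $\|\cdot\|_2$ with each element of $M$. This condition passes to tensor factors.

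\subsection{Intertwining-by-bimodules}
Let $A\subset qMq$ and $B\subset M$ be von Neumann subalgebras, and let $\mathcal G\subset\mathcal U(A)$ be a group that generates $A$. By Popa's criterion \cite[Theorem 2.1 and Corollary 2.3]{Po03}, we have $A\nprec_M B$ exactly when some sequence $a_n\in\mathcal G$ satisfies $\|E_B(xa_ny)\|_2\to0$ for all $x,y\in M$. We write $A\prec^s_M B$ if $Aq'\prec_M B$ for every non-zero projection $q'\in A'\cap qMq$.

\begin{lemma}[{\cite[Remark 2.2 and Lemma 2.4]{DHI16}}]\label{L:facts}
The relation $\prec^s$ is transitive, and it is preserved when the ambient tracial algebra is enlarged. If $A\prec_M B$, then there is a non-zero projection $z\in\mathcal N_{qMq}(A)'\cap qMq$ such that $Az\prec_M^sB$.
\end{lemma}

By a maximality argument, $z$ can be chosen so that, in addition, $A(q-z)\nprec_M B$.

\subsection{From tensor factors to subgroups}
In the next two statements, $\Gamma$ is a countable icc group and $M=L(\Gamma)=P_1\bar\otimes P_2$ for some II$_1$ factors $P_1,P_2$. The first is the central step of \cite{Dr20}. It combines Ioana's ultrapower technique \cite{Io11} with results from \cite{BMO19,IM19}.

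\begin{theorem}[{\cite[Theorem 4.2]{Dr20}}]\label{T:subgroup}
Suppose that $P_2$ does not have property Gamma. If a von Neumann subalgebra $B\subset M$ satisfies $\Delta(B)\prec_{M\bar\otimes M}M\bar\otimes P_1$, then some subgroup $\Sigma<\Gamma$ satisfies $B\prec_M L(\Sigma)$ and $L(\Sigma)\prec_M P_1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{Dr20}, after \cite[Theorem 6.1]{DHI16}}]\label{T:split}
Suppose that $\Sigma_1,\Sigma_2<\Gamma$ satisfy $P_i\prec_M L(\Sigma_i)$ and $L(\Sigma_i)\prec_M P_i$ for $i=1,2$. If also $L(\Sigma_1)\prec^s_M P_1$, then condition {\rm (b)} of Theorem \ref{C} holds.
\end{theorem}

\subsection{Corners of free products}
We use the following results of R\u adulescu and Dykema.

\begin{theorem}\label{T:free}
\begin{enumerate}
\item {\rm\cite{Ra92}} We have $\LF^t\cong\LF$ for every $t>0$.
\item {\rm\cite{Dy93}} If $A$ is finite dimensional, then $A*\LF\cong\LF$.
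\item {\rm\cite[Theorem 1.2]{Dy93}} Consider the tracial free products
\[
\mathcal N=(\mathbb M_k(\mathbb C)\oplus A_1)*C\ \subset\ \mathcal M=\big((\mathbb M_k(\mathbb C)\otimes A_0)\oplus A_1\big)*C,
\]
where $k\ge1$, and let $e\in\mathbb M_k(\mathbb C)$ be a minimal projection. Then $e\mathcal Me$ is the free product of its subalgebras $e\otimes A_0$ and $e\mathcal Ne$. Also, $e$ has the same central support in $\mathcal M$ and in $\mathcal N$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:corner}
Let $A$ be a finite direct sum of matrix algebras and copies of $\LF$, and put $\mathcal M=A*\LF$. Then $\mathcal M\cong\LF$.

Moreover, let $e$ be a projection in one of the II$_1$ summands, whose normalized trace in that summand is $1/k$ for an integer $k\ge1$. Then $e\mathcal Me$ is the free product of $eAe$ and a copy of $\LF$.
\end{lemma}

{\it Proof.} We use induction on the number of II$_1$ summands. If there are none, we apply Theorem \ref{T:free}(2). Otherwise, take $e$ as in the statement and write its summand as $\mathbb M_k(\mathbb C)\otimes eAe$. The algebra $\mathcal N$ from Theorem \ref{T:free}(3) is isomorphic to $\LF$ by induction. Hence $e\mathcal Me=eAe*e\mathcal Ne$, where both free factors are isomorphic to $\LF$. As $e$ has central support $1$, the algebra $\mathcal M$ is an amplification of $e\mathcal Me\cong\LF$.
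\hfill$\blacksquare$

\subsection{Spectral gap}
Given a continuous unitary representation of a compact group $C$, we denote by $\Pi_C$ the projection onto the invariant vectors. We say that a finite set $S\subset C$ has {\it spectral gap} if there is $\kappa>0$ such that
\[
\|\xi-\Pi_C\xi\|\le\kappa\max_{s\in S}\|s\xi-\xi\|
\]
for every vector $\xi$ in every continuous unitary representation of $C$. By Selberg's theorem (see \cite[Section 4.4]{Lu94}), the diagonal images of
\[
s_1=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad s_2=\begin{pmatrix}1&0\\1&1\end{pmatrix}
\]
form a set with spectral gap in $\prod_{p}{\rm SL}_2(\mathbb Z/p\mathbb Z)$, where the product is taken over any set of primes.

The next lemma is a case of Choda's criterion \cite{Ch82}. We recall its short proof.

\begin{lemma}\label{L:full}
Let $\Gamma$ be a direct product of finitely many non-abelian countable free groups, and let $\alpha$ be a trace preserving action of $\Gamma$ on $A$. Assume that there are a finite set $S\subset\Gamma$ and $\kappa>0$ such that $\|a-\tau(a)\|_2\le\kappa\max_{s\in S}\|\alpha_s(a)-a\|_2$ for all $a\in A$.

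Then $A\rtimes\Gamma$ is a II$_1$ factor without property Gamma.
\end{lemma}

{\it Proof.} The group $\Gamma$ is not inner amenable. After enlarging $S$ and $\kappa$, its conjugation representation therefore satisfies $\|\eta\|\le\kappa\max_{s\in S}\|s\cdot\eta-\eta\|$ for all $\eta\in\ell^2(\Gamma\setminus\{1\})$.

Given $x=\sum_gx_gu_g\in A\rtimes\Gamma$, put $\delta=\max_{s\in S}\|u_sxu_s^*-x\|_2$ and $\eta(g)=\|x_g\|_2$ for $g\ne1$. For $s\in S$ we have $\|s\cdot\eta-\eta\|\le\delta$ and $\|\alpha_s(x_1)-x_1\|_2\le\delta$. Thus $\|x-\tau(x)\|_2\le2\kappa\delta$, which implies the conclusion.
\hfill$\blacksquare$

\section{Expanders with a very large irreducible representation}

Let $\mathcal P$ be the set of primes $p\ge11$. For $p\in\mathcal P$, put $\kk=\mathbb Z/p\mathbb Z$ and $G_p={\rm SL}_2(\kk)$. Let $S^k\subset\kk[X,Y]$ be the space of homogeneous polynomials of degree $k$. The standard action of $G_p$ on $S^1=\kk X\oplus\kk Y$ extends to an action on $\kk[X,Y]$ by algebra automorphisms. We recall that the $G_p$-module $S^k$ is irreducible and self-dual when $0\le k\le p-1$.

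\subsection{A linear action with a very large free orbit}
The polynomial $\theta=X^pY-XY^p$ is $G_p$-invariant and is a product of $p+1$ pairwise non-proportional linear forms. It therefore divides every homogeneous polynomial that vanishes on $\kk^2$. The polynomial
\[
\Phi=X^{2p-2}-X^{p-1}Y^{p-1}+Y^{2p-2}
\]
takes the value $1$ at every non-zero point of $\kk^2$, and so do its $G_p$-translates. We can thus define
\[
c(g)=\frac{g\Phi-\Phi}{\theta}\in S^{p-3},\qquad g\in G_p.
\]
This map satisfies the cocycle identity $c(gh)=c(g)+gc(h)$.

For $v\in S^1$, let $\partial_v$ be the derivation of $\kk[X,Y]$ given by $\partial_v(w)=\det(v,w)$ for $w\in S^1$, where $\det(X,Y)=1$. Then $\partial_X=\partial/\partial Y$ and $g\circ\partial_v=\partial_{gv}\circ g$. Put
\[
W_p=S^1\oplus S^{p-4}\qquad\text{and}\qquad H_p=S^{p-5}\rtimes G_p.
\]
For $g\in G_p$, $b\in S^{p-5}$ and $(v,f)\in W_p$, define
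\begin{equation}\label{action}
g\cdot(v,f)=\big(gv,\ gf+\partial_{gv}c(g)\big),\qquad b\cdot(v,f)=(v,\ f+vb).
\end{equation}
These maps are linear in $(v,f)$. The cocycle identity shows that the first formula defines an action of $G_p$. We also have $g\cdot(b\cdot w)=(gb)\cdot(g\cdot w)$ for $w\in W_p$, where $gb\in S^{p-5}$ is the translate of $b$. Hence \eqref{action} defines a linear action of $H_p$ on $W_p$.

\begin{lemma}\label{L:orbit}
The group $H_p$ acts freely and transitively on $O_p=\{(v,f)\in W_p\mid v\neq0\}$.
\end{lemma}

{\it Proof.} The set $O_p$ is invariant, and
\[
|O_p|=(p^2-1)p^{p-3}=p^{p-4}\cdot p(p^2-1)=|H_p|.
\]
It therefore suffices to show that $(X,0)$ has trivial stabilizer. Suppose that $b\cdot(g\cdot(X,0))=(X,0)$. Then $gX=X$, so $gY=Y+xX$ for some $x\in\kk$, and
\begin{equation}\label{stab}
\partial_Xc(g)+Xb=0.
\end{equation}
Modulo $X^2$ we have $g\Phi-\Phi\equiv-2xXY^{2p-3}$ and $\theta\equiv-XY^p$. It follows that $c(g)\equiv2xY^{p-3}$ modulo $X$, and hence $\partial_Xc(g)\equiv-6xY^{p-4}$ modulo $X$. Now \eqref{stab} forces $x=0$. Thus $g=1$, and then $b=0$.
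\hfill$\blacksquare$

Let $\widehat{W_p}$ be the dual of the additive group $W_p$, and define
\[
Z_p=\widehat{W_p}\rtimes H_p.
\]
The Fourier transform identifies $L(Z_p)$ with $\ell^\infty(W_p)\rtimes H_p$. Let $z_p$ be the indicator function of $O_p$. By Lemma \ref{L:orbit}, it is a central projection of $L(Z_p)$ with
\begin{equation}\label{block}
B_p:=L(Z_p)z_p\cong\mathbb M_{|H_p|}(\mathbb C)\qquad\text{and}\qquad\tau(z_p)=1-p^{-2}.
\end{equation}
The minimal projections of $B_p$ have trace $1/|W_p|$ in $L(Z_p)$. Finite groups with a representation of this kind were studied by Gagola \cite{Ga83}; we will not need his results.

\subsection{Spectral gap for $\prod_pZ_p$}
We lift Selberg's spectral gap through one abelian layer at a time. The use of orbits with small Fourier coefficients for this purpose follows Alon, Lubotzky and Wigderson \cite{ALW01}.

\begin{lemma}\label{L:bias}
If $1\le k\le p-2$, then there is $w\in S^k$ such that every non-trivial character $\chi$ of the additive group $S^k$ satisfies
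\[
\Big|\frac1{|G_p|}\sum_{g\in G_p}\chi(gw)\Big|\le\frac78.
\]
\end{lemma}

{\it Proof.} Put $i=\lfloor k/2\rfloor+1$, $j=k-i$ and $w=X^iY^j$. Then $0\le j<i\le p/2$ and $i-j\in\{1,2\}$. Write $\chi=\psi\circ\ell$, where $\psi$ is a non-trivial additive character of $\kk$ and $\ell:S^k\to\kk$ is a non-zero linear map.

The function $F(v,v')=\ell(v^iv'^j)$ on $S^1\times S^1$ is a polynomial, homogeneous of degree $i$ in $v$ and of degree $j$ in $v'$. Since $S^k$ is irreducible, the orbit of $w$ spans it, so $F$ takes a non-zero value. A non-zero binary form of degree $d$ vanishes on at most $d$ of the $p+1$ lines in $S^1$. Hence $F$ is non-zero on at least $(p+1-i)(p-j)$ ordered pairs of distinct lines. The group $G_p$ acts transitively on the $(p+1)p$ ordered pairs of distinct lines. Therefore $\ell(gw)\ne0$ for at least a quarter of the elements $g\in G_p$.

The matrix ${\rm diag}(\lambda,\lambda^{-1})$ multiplies $w$ by $\lambda^{i-j}$. The average in the statement is thus the average over $g\in G_p$ of
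\[
\frac1{p-1}\sum_{\lambda\in\kk^\times}\psi\big(\lambda^{i-j}\ell(gw)\big).
\]
When $\ell(gw)\ne0$, the evaluation of Gauss sums bounds the modulus of this expression by $(\sqrt p+1)/(p-1)\le1/2$. The whole average has modulus at most $3/4+1/8$.
\hfill$\blacksquare$

\begin{proposition}\label{P:gap}
The compact group $\mathbf Z=\prod_{p\in\mathcal P}Z_p$ has a subset $S=\{s_1,s_2,a_1,a_2,a_3\}$ with spectral gap, where $s_1,s_2\in\mathbf G:=\prod_{p\in\mathcal P}G_p$ are the elementary matrices.
\end{proposition}

{\it Proof.} Let $A_{p,1}<\widehat{W_p}$ be the group of characters that vanish on $0\oplus S^{p-4}$. Put $A_{p,0}=1$, $A_{p,2}=\widehat{W_p}$ and $A_{p,3}=\widehat{W_p}\rtimes S^{p-5}$. These are normal subgroups of $Z_p=A_{p,3}\rtimes G_p$. By self-duality, the successive quotients are isomorphic, as $G_p$-modules, to $S^1$, $S^{p-4}$ and $S^{p-5}$.

Put $\mathbf A_l=\prod_pA_{p,l}$. For $l=1,2,3$, choose $a_l\in\mathbf A_l$ whose $p$-th coordinate projects, for every $p$, to the vector of $A_{p,l}/A_{p,l-1}$ given by Lemma \ref{L:bias}.

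Let $\xi$ be a vector in a continuous unitary representation of $\mathbf Z$, and put $\delta=\max_{s\in S}\|s\xi-\xi\|$. Selberg's theorem gives $\|\xi-\Pi_{\mathbf G}\xi\|\le\kappa_0\delta$ for an absolute constant $\kappa_0$. Thus $\|g\xi-\xi\|\le2\kappa_0\delta$ for all $g\in\mathbf G$. Consequently, the operators $T_l=\int_{\mathbf G}ga_lg^{-1}\,dg$ satisfy
\begin{equation}\label{Tl}
\|T_l\xi-\xi\|\le(1+4\kappa_0)\delta.
\end{equation}

The projection $D_l=\Pi_{\mathbf A_{l-1}}-\Pi_{\mathbf A_l}$ commutes with $\mathbf Z$. Its range is a direct sum of eigenspaces for non-trivial characters $\chi=(\chi_p)_p$ of the compact abelian group $\mathbf A_l/\mathbf A_{l-1}$. On such an eigenspace, $T_l$ is a scalar, equal to the product over $p$ of the averages of $\chi_p$ from Lemma \ref{L:bias}. All these averages have modulus at most $1$, and at least one has modulus at most $7/8$. Hence $\|T_lD_l\|\le7/8$, and \eqref{Tl} gives $\|D_l\xi\|\le8(1+4\kappa_0)\delta$.

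Finally, $1-\Pi_{\mathbf A_3}=D_1+D_2+D_3$ and $\Pi_{\mathbf Z}=\Pi_{\mathbf A_3}\Pi_{\mathbf G}$. We conclude that
\[
\|\xi-\Pi_{\mathbf Z}\xi\|\le\big(24(1+4\kappa_0)+\kappa_0\big)\delta,
\]
as desired.
\hfill$\blacksquare$

\section{From finite subgroups to tensor factors}

Fix an infinite set $I=\{p_1<p_2<\dots\}\subset\mathcal P$. Define an increasing sequence of groups and its union by
\[
N_0=\mathbb F_\infty,\qquad N_n=(N_{n-1}\times Z_{p_n})*\mathbb F_\infty,\qquad N(I)=\bigcup_{n\ge0}N_n.
\]
The group $N(I)$ contains $Z(I)=\bigoplus_{p\in I}Z_p$. For every $n$, it also contains the direct product $N_n\times\bigoplus_{l>n}Z_{p_l}$.

For $x=(x_p)_p\in\mathbf Z$ and $g\in N_n$, put
\[
\sigma_x(g)=(x_{p_1}\cdots x_{p_n})\,g\,(x_{p_1}\cdots x_{p_n})^{-1}.
\]
The right side does not change when $n$ is increased. We obtain an action $\sigma$ of $\mathbf Z$ by automorphisms of $N(I)$, and hence of $L(N(I))$.

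\begin{lemma}\label{L:noncommuting}
Let $N'<N(I)$ be a finite index subgroup. Then the centralizer of $N'$ in $N(I)$ is trivial, and no two non-trivial normal subgroups of $N'$ commute. In particular, $N(I)$ is icc.
\end{lemma}

{\it Proof.} Let $g,g'\in N(I)$ be non-trivial, and choose $n$ with $g,g'\in N_{n-1}$. The copy of $\mathbb F_\infty$ adjoined at step $n$ contains a non-trivial element $h\in N'$. By the normal form theorem for free products, $hgh^{-1}$ does not commute with $g'$. This proves the assertion on normal subgroups. Taking $g=g'$ proves the one on centralizers.
\hfill$\blacksquare$

By \eqref{block}, the projection $r_I=\prod_{p\in I}z_p$ is central in $L(Z(I))$ and has trace $\prod_{p\in I}(1-p^{-2})>0$. It is $\sigma$-invariant, and
\[
R_I:=L(Z(I))r_I\cong\overline{\bigotimes}_{p\in I}B_p
\]
is the hyperfinite II$_1$ factor. Under this identification, $x\in\mathbf Z$ acts on $B_p$ as conjugation by $u_{x_p}z_p$.

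\begin{proposition}\label{P:tensor}
There is a subfactor $P_I\subset r_IL(N(I))r_I$ such that:
\begin{enumerate}
\item $r_IL(N(I))r_I=P_I\bar\otimes R_I$.
\item The action $\sigma$ fixes $P_I$ pointwise.
\item $P_I\cong\LF$.
\end{enumerate}
\end{proposition}

{\it Proof.} Write $r=r_I$ and $r_n=z_{p_1}\cdots z_{p_n}$. The projection $\prod_{l>n}z_{p_l}$ commutes with $L(N_n)$ and is independent of it. Hence $M_n:=rL(N_n)r$ is a von Neumann algebra, and multiplication by $r$ is an isomorphism of $r_nL(N_n)r_n$ onto $M_n$ that preserves the normalized traces. The algebras $M_n$ increase, and their union is dense in $rL(N(I))r$.

The matrix algebra $R_n=(B_{p_1}\otimes\dots\otimes B_{p_n})r$ is a unital subalgebra of $M_n$. Thus $M_n=P_n\otimes R_n$, where $P_n=R_n'\cap M_n$. For $l>n$, the algebra $B_{p_l}r$ commutes with $M_n$. It follows that $P_n\subset P_{n+1}$ and that $P_n$ commutes with $R_I$. Put $P_I=\bigvee_nP_n$. Then $P_I$ and $R_I$ commute and generate $rL(N(I))r$. Since $R_I$ is a factor, this proves (1).

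On $M_n$, the automorphism $\sigma_x$ is implemented by the unitary $u_{x_{p_1}\cdots x_{p_n}}r\in R_n$. It therefore fixes $P_n$, which proves (2).

To prove (3), note that
\begin{equation}\label{step}
L(N_n)=\big(L(N_{n-1})\otimes L(Z_{p_n})\big)*\LF.
\end{equation}
By induction and Lemma \ref{L:corner}, $L(N_n)\cong\LF$ for every $n$, and the first free factor in \eqref{step} is a finite direct sum of copies of $\LF$.

Choose minimal projections $f_n\in B_{p_n}$, and put $e_0=1$ and $e_n=f_1\cdots f_n$. Multiplication by $e_n$ identifies $P_n$ with $e_nM_ne_n\cong e_nL(N_n)e_n$. The subalgebra $P_{n-1}\subset P_n$ then corresponds to
\[
\big(e_{n-1}L(N_{n-1})e_{n-1}\big)f_n=e_n\big(L(N_{n-1})\otimes L(Z_{p_n})\big)e_n.
\]
The projection $e_n$ lies in the summand $L(N_{n-1})\otimes B_{p_n}$. Its normalized trace there is the inverse of the integer $|W_{p_1}|\cdots|W_{p_{n-1}}|\cdot|H_{p_n}|$. Applying Lemma \ref{L:corner} to \eqref{step}, we find that $P_n$ is the free product of its subalgebra $P_{n-1}$ and a copy of $\LF$. Since $P_0\cong\LF$, the algebra $P_I$ is a free product of countably many copies of $\LF$. This proves (3).
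\hfill$\blacksquare$

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{A}}
Let $K$ be the free group on the five element set $S$ from Proposition \ref{P:gap}. Through the natural homomorphism $K\to\mathbf Z$, it acts on all the groups and algebras on which $\mathbf Z$ acts. Put
\[
R=R_{\mathcal P}=\overline{\bigotimes}_{p\in\mathcal P}B_p\qquad\text{and}\qquad Q=R\rtimes K.
\]
Given $m\ge1$, partition $\mathcal P$ into infinite sets $I_1,\dots,I_m$, and define
\[
N=N(I_1)\times\dots\times N(I_m)\qquad\text{and}\qquad\Lambda_m=N\rtimes K,
\]
where $K$ acts diagonally. Both $N$ and $K$ are icc, so $\Lambda_m$ is icc.

{\bf Claim 1.} The algebras $Q$ and $\LF^{\bar\otimes m}\bar\otimes Q$ are II$_1$ factors without property Gamma.

{\it Proof of Claim 1.} The representation of $\mathbf Z$ on $L^2(R)$ is continuous. An invariant vector commutes with every $B_p$, so it is a scalar. Proposition \ref{P:gap} thus gives $\kappa>0$ such that
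\[
\|a-\tau(a)\|_2\le\kappa\max_{s\in S}\|\sigma_s(a)-a\|_2\qquad\text{for all }a\in R.
\]
We now apply Lemma \ref{L:full} to the actions of $K$ and of $\mathbb F_\infty^m\times K$ on $R$, where $\mathbb F_\infty^m$ acts trivially.
\hfill$\square$

{\bf Claim 2.} We have $L(\Lambda_m)\cong\LF^{\bar\otimes m}\bar\otimes Q$.

{\it Proof of Claim 2.} The non-zero projection $r=r_{I_1}\otimes\dots\otimes r_{I_m}\in L(N)$ is $K$-invariant. Also, $R_{I_1}\bar\otimes\dots\bar\otimes R_{I_m}$ is $K$-equivariantly isomorphic to $R$. By Proposition \ref{P:tensor},
\begin{equation}\label{cut}
rL(\Lambda_m)r=(rL(N)r)\rtimes K=P_{I_1}\bar\otimes\dots\bar\otimes P_{I_m}\bar\otimes(R\rtimes K),
\end{equation}
and each $P_{I_j}$ is isomorphic to $\LF$. The II$_1$ factor $L(\Lambda_m)$ is the amplification of \eqref{cut} by $1/\tau(r)$. By Theorem \ref{T:free}(1), the first tensor factor absorbs this amplification.
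\hfill$\square$

{\bf Claim 3.} The group $\Lambda_m$ does not virtually split.

{\it Proof of Claim 3.} Suppose that $\Gamma_1,\Gamma_2<\Lambda_m$ are commuting non-trivial subgroups such that $\Gamma=\Gamma_1\Gamma_2$ has finite index. Their images in $K$ commute and generate a non-abelian group. Two commuting non-trivial subgroups of a free group lie in a common cyclic subgroup, so one of the images is trivial. We may assume that $\Gamma_1<N$. Then the image of $\Gamma_2$ has finite index in $K$. Hence $\Gamma_2$ contains an element $h=n s_1^d$ with $n\in N$ and $d\ge1$.

Choose $j$ such that the projection of $\Gamma_1$ to $N(I_j)$ is non-trivial. The group $N'=N(I_j)\cap\Gamma$ has finite index in $N(I_j)$. Since $N'$, $\Gamma_1$ and $\Gamma_2$ are normal in $\Gamma$, the commutator group $[\Gamma_i,N']$ is a normal subgroup of $N'$ contained in $\Gamma_i$. In particular, $[\Gamma_1,N']$ and $[\Gamma_2,N']$ commute. By Lemma \ref{L:noncommuting}, the first of these groups is non-trivial, and therefore the second is trivial. Thus $h$ centralizes $N'$.

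Take $p\in I_j$ so large that $n$ commutes with $Z_p$ and $p>\max\{d,[N(I_j):N']\}$. An element of order $p$ acts trivially on a set with fewer than $p$ points, so $N'$ contains all the elements of order $p$ in $N(I_j)$. As $G_p$ is generated by such elements, we get $G_p<N'$. However, $h$ acts on $G_p$ as conjugation by the non-central matrix $\left(\begin{smallmatrix}1&d\\0&1\end{smallmatrix}\right)$. This is a contradiction.
\hfill$\square$

The three claims prove the theorem.
\hfill$\blacksquare$

\subsection{Proof of Corollary \ref{B}}
By Theorem \ref{A}, both $L(\mathbb F_\infty\times\Lambda_1)$ and $L(\Lambda_2)$ are isomorphic to $\LF\bar\otimes\LF\bar\otimes Q$. This factor does not have property Gamma, and $\Lambda_2$ does not virtually split.
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{C}}
Assume (b). Then $P_i\prec^s_M L(\Gamma_i)$ and $M\bar\otimes L(\Gamma_i)\prec^s_{M\bar\otimes M}M\bar\otimes P_i$. Since $\Delta(L(\Gamma_i))\subset M\bar\otimes L(\Gamma_i)$, condition (a) follows from Lemma \ref{L:facts}.

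Conversely, assume (a). Applying Theorem \ref{T:subgroup} twice, we find subgroups $\Sigma_1,\Sigma_2<\Gamma$ such that $P_i\prec_M L(\Sigma_i)$ and $L(\Sigma_i)\prec_M P_i$. By Theorem \ref{T:split}, it remains to show that $L(\Sigma_1)\prec^s_M P_1$. Choose a non-zero projection $z\in L(\Sigma_1)'\cap M$ such that
\[
L(\Sigma_1)z\prec^s_M P_1\qquad\text{and}\qquad L(\Sigma_1)(1-z)\nprec_M P_1.
\]
We prove that $z=1$. Put $A=\Delta(L(\Sigma_1))$.

The normalizer of $\Delta(P_1)$ generates an algebra that contains $\Delta(M)$. As $\Gamma$ is icc, $\Delta(M)'\cap(M\bar\otimes M)=\mathbb C1$. Lemma \ref{L:facts} therefore upgrades (a) to $\Delta(P_1)\prec^s_{M\bar\otimes M}M\bar\otimes P_1$. The same lemma gives $A\Delta(z)\prec^s_{M\bar\otimes M}\Delta(P_1)$, and hence
\begin{equation}\label{c1}
A\Delta(z)\prec^s_{M\bar\otimes M}M\bar\otimes P_1.
\end{equation}

On the other hand, there are $g_n\in\Sigma_1$ such that $\|E_{P_1}(xu_{g_n}(1-z)y)\|_2\to0$ for all $x,y\in M$. Checking Popa's criterion on elementary tensors, the sequence $u_{g_n}\otimes u_{g_n}(1-z)$ shows that
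\begin{equation}\label{c2}
A\big(1\otimes(1-z)\big)\nprec_{M\bar\otimes M}M\bar\otimes P_1.
\end{equation}

The projections $\Delta(z)$ and $1\otimes(1-z)$ belong to $A'\cap(M\bar\otimes M)$. By \eqref{c1} and \eqref{c2}, they have no equivalent non-zero subprojections in this algebra, so their product is zero. Thus $\Delta(z)\le1\otimes z$. The two sides have the same trace, and hence they are equal. Applying $\tau\otimes{\rm id}$ gives $\tau(z)1=z$. Therefore $z=1$, which proves (b).

For the last assertion, take $M=L(\Lambda_1)$, with $\Lambda_1$ as in the proof of Theorem \ref{A}, and put $\Sigma=Z(\mathcal P)\rtimes K$. By \eqref{cut} we have $rMr=P_{\mathcal P}\bar\otimes L(\Sigma)r$, where $r$ is central in $L(\Sigma)$. Amplifying, we obtain a decomposition $M=P_1\bar\otimes P_2$ into II$_1$ factors without property Gamma, such that $r\in P_1$ and $P_2r=L(\Sigma)r$.

Since $1\otimes r$ is central in $L(\Sigma)\bar\otimes L(\Sigma)$, the element $q=\Delta(r)(1\otimes r)$ is a projection. Its trace is $\tau(r)^2>0$. For every unitary $x\in P_2$ we have
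\[
\Delta(x)q=\Delta(xr)(1\otimes r)\in(M\bar\otimes P_2)(1\otimes r).
\]
It follows that $\|E_{M\bar\otimes P_2}(\Delta(x)q)\|_2=\tau(r)^{1/2}\|q\|_2$, which is positive and independent of $x$. Hence $\Delta(P_2)\prec_{M\bar\otimes M}M\bar\otimes P_2$. Condition (b) fails because $\Lambda_1$ does not virtually split.
\hfill$\blacksquare$

\end{document}
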